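\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bt}{\mathbf t}
\newcommand{\bs}{\mathbf s}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\db}{\bar\partial}
\newcommand{\II}{\mathord{I\!I}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Finite elliptic Selberg sums over complex cubic fields}
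\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the $BC_n$ elliptic hypergeometric integrals have finite
counterparts, one for each unit of a complex cubic field, suitably normalized.
The contour is replaced by the fixed points of the unit, twisted by the Weyl
group, and the summands are products of cubic special values of the elliptic
Gamma function. In every dimension we prove the finite forms of the Type I
evaluation, of Rains's $BC_n\leftrightarrow BC_m$ transformation, and of the
Type II (elliptic Selberg) evaluation. The main tool is a Lefschetz formula,
which identifies the generating function of the Type I sums with the
characteristic polynomial of a matrix of elliptic hypergeometric integrals.
\end{abstract}

\tableofcontents

\section{Introduction}

Spiridonov's elliptic beta integral \cite{Spi} has two extensions to the root
system $BC_n$, known as Type I and Type II. Both were conjectured by van Diejen
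and Spiridonov \cite{vDS} and proved by Rains \cite{Rains}, who obtained the
first as a special case of a transformation between integrals of different
dimensions. Their classical limits, the integrals of Dixon and Selberg, also
exist as character sums over finite fields, by work of Anderson \cite{And90}
and Evans \cite{Evans}. Our purpose is to show that the elliptic integrals
themselves exist as finite sums of an arithmetic nature. The part of the finite
field is played by a complex cubic field, and the part of Frobenius by a unit.

There are two reasons to expect this. Bergeron, Charollois and Garc\'ia
\cite{BCG} have conjectured that suitable quotients of values of the elliptic
Gamma function, at points fixed by a complex cubic unit, are units in ray class
fields. One would therefore like to know which polynomial equations such values
satisfy. For real quadratic fields, Radchenko and Wheeler \cite{RW} found that
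the pentagon integral of Faddeev's quantum dilogarithm remains true when it is
replaced by a sum over the fixed points of a unit, and used this to prove that
the Stark--Shintani invariants are algebraic; see also the sequel \cite{GRW} on
traces of quantum modular cocycles. We take the idea of summing over fixed
points from \cite{RW}.

In the presence of a Weyl group the fixed points alone do not suffice. If $\tau$
is the unit, one must sum over the solutions of $\tau z\equiv wz$ for every
signed permutation $w$, with weight $1/\det(\tau w-1)$. (Compare the role of
nonsplit tori in the Barnes identities for Gauss sums \cite{LSA}.) The Type II
integral then becomes
\begin{multline*}
\frac{\tau^{n/2}\gamma(t)^n}{2^nn!}\sum_w\frac1{\det(\tau w-1)}
\sum_{\tau z\equiv wz}\ \prod_{1\le i<j\le n}\gamma(t\pm z_i\pm z_j)
\prod_{1\le i\le n}\prod_{0\le r\le5}\gamma(t_r\pm z_i)\\
=\prod_{0\le j<n}\gamma((j+1)t)\prod_{0\le r<s\le5}\gamma(jt+t_r+t_s),
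\end{multline*}
where $\gamma$ is a normalization of the elliptic Gamma function with periods
$\tau$ and $-1/\tau$. This is Theorem \ref{thm:II}. The Type I evaluation and
the transformation are Theorem \ref{thm:I}. Unlike the usual elliptic
hypergeometric series, these sums do not come from residues at poles of the
integrand, and their terms involve Gamma values at unrelated points modulo the
periods.

The outline of the proof is that of Anderson \cite{And90}. We collect the Type I
sums of all dimensions into a generating function, and show that it is the
characteristic polynomial of an operator on a finite-dimensional space. In place
of \'etale cohomology we use a Dolbeault complex on an elliptic curve, coupled
to a difference operator, together with a variant of the Atiyah--Bott formula
\cite{AB}. The matrix entries of the operator are univariate elliptic
hypergeometric integrals, so its determinant can be read off from Rains's Type I
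integral; for this determinantal point of view see \cite{RS,IN}. The
transformation is the functional equation of the polynomial. To pass to Type II
we use the double integral of \cite{And91,vDS}. That argument does not carry over
as it stands, since both the Type I evaluation and the reflection formula acquire
corrections at special points which the summation cannot avoid. We compute these
corrections and find that they cancel.

We should say what is not proved. We establish identities among the special
values, and make no claim about the conjecture of \cite{BCG}. We have not
obtained finite forms of the $A_n$ transformation or of the $E_7$ symmetry of
\cite{Rains}. Finally, the Type II sum is evaluated only when $t$ is twice a
fixed point, and under nonresonance conditions that we have not tried to make
sharp.

Section 2 defines the sums and gives their elementary properties. In section 3
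we state the Type I results and construct the operator. Its traces are computed
in section 4, and its determinant and adjoint in section 5, which completes the
Type I case. Section 6 treats Type II. The Lefschetz formula is proved in an
appendix.

\medskip
\noindent{\bf Notation}

Fix integers $a,b$ such that $X^3-aX^2+bX-1$ is irreducible and has a root $\tau$
with $\im\tau>0$ and $|\tau|>1$. Every complex cubic field gives infinitely many
such $\tau$: take a unit whose real conjugate lies in $(0,1)$. Put
$\sigma=-1/\tau$, so that
\begin{equation}\label{eq:cubic}
\tau^2+\sigma=a\tau-b.
\end{equation}
With $\N=\{0,1,\dots\}$, let
\[
\Lambda=\Z+\Z\tau,\qquad L=\Z[\tau]=\Lambda\oplus\Z\sigma,\qquad
\cP=\Z+\N\tau+\N\sigma .
\]
For $y\in L$, let $\ell(y)$ be the coefficient of $\sigma$ in the basis
$1,\tau,\sigma$. By \eqref{eq:cubic} the coefficient of $\tau$ is $-\ell(\tau y)$.
We set $\epsilon(y)=1$ if $y\in L$ and $\ell(y)>0$, and $\epsilon(y)=0$ for all
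other $y\in\C$.

We work additively, with $e(x)=e^{2\pi ix}$. The odd theta function and the
elliptic Gamma function \cite{Ruij} are
\begin{align*}
[x]&=e(-x/2)\prod_{k\ge0}(1-e(k\tau+x))(1-e((k+1)\tau-x)),\\
\Gamma(x)&=\prod_{j,k\ge0}\frac{1-e((j+1)\tau+(k+1)\sigma-x)}{1-e(j\tau+k\sigma+x)},
\end{align*}
and $[x]_\sigma$ denotes $[x]$ with $\tau$ replaced by $\sigma$. The poles of
$\Gamma$ lie at $-\cP$ and its zeros at $\tau+\sigma+\cP$; all are simple. A sign
$\pm$ in an argument indicates a product over both choices. With
$\kappa=e((\tau-\sigma)/24-1/8)$, we have the standard identities (see \cite{FV})
\begin{gather}
[-x]=[x+1]=-[x],\qquad [x+\tau]=-e(-x-\tau/2)[x],\qquad
[x]_\sigma=\kappa^2e(\tau x^2/2)[\tau x],\label{eq:theta}\\
\Gamma(x+\sigma)=e(x/2)[x]\Gamma(x),\qquad
\Gamma(x+\tau)=e(x/2)[x]_\sigma\Gamma(x),\qquad
\Gamma(x)\Gamma(\tau+\sigma-x)=1.\label{eq:Gamma}
\end{gather}
Define
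\[
G(y)=\kappa^{-1}e(-\tau y^2/4)\,\Gamma(\tau+y).
\]
Then
\begin{equation}\label{eq:G}
G(y)=\kappa\, e(y/2+\tau y^2/4)[\tau y]\,\Gamma(y),\qquad
G(y)G(-y)=\frac{[\tau y]}{[y]},
\end{equation}
and the order of $G$ at $y$ is $\epsilon(y)-\epsilon(\tau y)$. In particular
$G(0)^2=\tau$, and we write $\tau^{1/2}$ for $G(0)$. Finally, if $G^*(y)$ is the
leading Laurent coefficient of $G$ at $y$, let
\[
\gamma(y)=\tau^{\epsilon(y)}G^*(y).
\]
Thus $\gamma$ is finite and nonzero everywhere. It agrees with $G$ whenever
$\epsilon(y)=\epsilon(\tau y)=0$, and in particular outside $L$.

\section{Finite sums}

Let $\cW_n$ be the group of signed permutation matrices of size $n$. For
$w\in\cW_n$, a {\em $w$-node} is a point $z\in\C^n$ such that $\tau z-wz\in\Z^n$.
Two points are {\em congruent} if they agree modulo $L^n$. A number $u$ with
$(\tau-1)u\in\Z$ will be called {\em fixed}. Since $L/(\tau-1)L=\Z/(b-a)$, the
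fixed number $k/(\tau-1)$ lies in $L$ precisely when $b-a$ divides $k$.

\begin{lem}\label{lem:nodes}
Every solution of $\tau z\equiv wz$ is congruent to a $w$-node. The $w$-nodes
in $L^n$ are the vectors
\[
\lambda(w)\nu,\qquad \lambda(w)=w^2+(\tau-a)w-\sigma,\quad \nu\in\Z^n.
\]
There are $|\det(w^3-aw^2+bw-1)|$ congruence classes of $w$-nodes.
\end{lem}

\begin{proof}
If we add $c+\tau m-\sigma\nu$ to $z$, with $c,m,\nu\in\Z^n$, the coefficients of
$\sigma$ and $\tau$ in $\tau z-wz$ change by $w\nu-m$ and $c+am-wm$. This gives
the first two claims. The classes are therefore counted by the index of
$(\tau-w)L^n$ in $L^n$, which is the stated determinant.
\end{proof}

\begin{defn}
A function $f$ on the set of all nodes in $\C^n$ is {\em periodic} if it is
$\cW_n$-invariant and, for each $w$, takes equal values at congruent $w$-nodes.
We then set
\[
\langle f\rangle_n=\frac{\tau^{n/2}}{2^nn!}\sum_{w\in\cW_n}
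\frac1{\det(\tau w-1)}\sum_zf(z),
\]
where $z$ runs over the congruence classes of $w$-nodes.
\end{defn}

The parameters of our sums will be nodes for ordinary permutations $\pi$, acting
by $(\pi y)_i=y_{\pi i}$; we call these {\em unsigned} nodes. Any list of fixed
numbers is an example, as is the list of the $2n$ numbers $z_i,-z_i$ for any node
$z$.

\begin{lem}\label{lem:refl}
If $y$ is an unsigned node, then
\[
\prod_i\gamma(y_i)\gamma(-y_i)=(-1)^{(\tau-1)\sum_iy_i}\ \tau^{\#\{i:\,y_i\in L\}}.
\]
\end{lem}

\begin{proof}
We may suppose that $\pi$ is a cycle. If no $y_i$ is in $L$, the product of the
ratios $[\tau y_i]/[y_i]$ telescopes to the given sign. Otherwise every $y_i$ is
in $L$, and we take leading coefficients in \eqref{eq:G}. The orders of $G$ at the
points $-y_i$ sum to zero, so no further sign appears. Each vanishing
$[\tau y_i]$ contributes an extra factor $\tau$, and these account for the
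indices with $\ell(y_i)=0$. Each of the other indices contributes $\tau$ through
the definition of $\gamma$.
\end{proof}

\begin{lem}\label{lem:mult}
There are homogeneous polynomials $\vartheta_j$ of degree $j=1,2,3$, depending
only on $\tau$ and vanishing when their last three arguments do, with the
following property. If $y$ and $y'=y+\lambda(\pi)\nu$ are congruent unsigned
$\pi$-nodes, then
\[
\prod_i\frac{\gamma(y'_i)}{\gamma(y_i)}=e(\Theta_1+\Theta_2+\Theta_3),\qquad
\Theta_j=\sum_i\vartheta_j(y_i,y_{\pi i},\nu_i,\nu_{\pi i},\nu_{\pi^2i}).
\]
If $\sum_i\nu_i=0$, then $e(2\Theta_2)=1$.
\end{lem}

\begin{proof}
By \eqref{eq:cubic} and \eqref{eq:theta}, for integers $j,l$ the function
$[y-l\sigma+j\tau]_\sigma$ equals $[\tau y-j\sigma]$ times the exponential of a
quadratic polynomial in $y,j,l$. Iterating \eqref{eq:Gamma}, we obtain
\[
\frac{G(y+c+m\tau-l\sigma)}{G(y)}
=e(\psi(y,c,m,l))\,\frac{\prod_{j=1}^m[\tau y-j\sigma]}{\prod_{j=1}^l[y-j\sigma]}
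\qquad(c,m,l\in\Z),
\]
where $\psi$ has degree at most $3$ and vanishes for $c=m=l=0$. Products with
negative upper limit have their usual meaning. Apply this at $y_i$, with
$l=\nu_i$, $m=\nu_{\pi i}$ and $c=\nu_{\pi^2i}-a\nu_{\pi i}$, and take leading
coefficients. The numerator for $i$ cancels the denominator for $\pi i$, except
for the sign $e((\tau y_i-y_{\pi i})\nu_{\pi i}/2)$ and a power of $\tau$. The
exponent of this power is the order of the numerator, namely
$\epsilon(y_{\pi i})-\epsilon(y'_{\pi i})$, so it disappears on passing from $G^*$
to $\gamma$. This proves the formula. Multiplying it by the same formula for
$-y,-\nu$ and using Lemma \ref{lem:refl} gives the last claim.
\end{proof}

\begin{cor}\label{cor:per}
Let $\bt=(t_0,\dots,t_{M-1})$ be an unsigned node, with $M=2D+4$.
\begin{itemize}
\item[(i)] If $\sum_rt_r=0$, then $\prod_{i,r}\gamma(t_r\pm z_i)$ is periodic in $z$.
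\item[(ii)] If $t$ is fixed and $(2n-2)t+\sum_rt_r=0$, then
$\prod_{i<j}\gamma(t\pm z_i\pm z_j)\prod_{i,r}\gamma(t_r\pm z_i)$ is periodic in $z$.
\item[(iii)] Suppose $\sum_rt_r=0$, and replace $\bt$ by a congruent node with the
same permutation and the same sum. There is a number $\omega\ne0$ such that the
function in (i) is multiplied by $\omega^n$, for every $n$, while
$\prod_{r<s}\gamma(t_r+t_s)$ is multiplied by $\omega^D$.
\end{itemize}
\end{cor}

\begin{proof}
In each product the arguments of $\gamma$ are linear forms in the parameters and
variables, and these forms are permuted by $(\pi,w)$. Hence $\Theta_j$ is a
universal linear combination of values of the polarization of their $j$th power
sum, with at least one argument in the direction of the shift. A linear relation
among power sums therefore gives the same relation among the $\Theta_j$, and
terms free of the shifted coordinates may be dropped.

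In (i), the three power sums are $0$, $2M\sum z_i^2$ and $6\sum t_r\sum z_i^2=0$,
modulo terms free of $z$. The exponent is thus $M$ times the $\Theta_2$ of the
list $z_i,-z_i$. As $M$ is even, this is an integer. In (ii) the same holds with
$M+2n-2$ in place of $M$ and $(2n-2)t+\sum t_r$ in place of $\sum t_r$. In (iii),
the power sums for $j=2,3$ are $2n\sum t_r^j$ modulo terms free of $\bt$, while
\[
\sum_{r<s}(t_r+t_s)^2=(2D+2)\sum_rt_r^2,\qquad
\sum_{r<s}(t_r+t_s)^3=2D\sum_rt_r^3.
\]
We may thus take $\omega=e(2\Theta_3)$, with $\Theta_3$ computed for $\bt$.
\end{proof}

In an integral, two parameters related by reflection simply cancel. In a sum they
leave a remainder.

\begin{lem}\label{lem:peel}
Let $f$ be periodic in $n\ge1$ variables, and let $u$ be fixed, with $2u\notin L$.
Then
\[
\Bigl\langle f\prod_i\gamma(\pm u\pm z_i)\Bigr\rangle_n
=\langle f\rangle_n+\tau^{1/2}\langle f(u,\cdot)\rangle_{n-1}.
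\]
Suppose instead that $u_1,\dots,u_n$ are fixed, that the $2n$ numbers $u_i,-u_i$
are distinct modulo $L$, and that $f$ vanishes at nodes not congruent to a point
of $\cW_n(u_1,\dots,u_n)$. Then
$\langle f\rangle_n=\tau^{n/2}(\tau-1)^{-n}f(u_1,\dots,u_n)$.
\end{lem}

\begin{proof}
Suppose that exactly $m$ coordinates of a $w$-node are congruent to $u$ or $-u$.
By Lemma \ref{lem:refl}, the inserted product is then $\tau^m$. These coordinates
are permuted among themselves by $w$, compatibly with their signs, so we may
choose the node in its class to make them equal to $u$ or $-u$. Counting positions
and signs, we find
\[
\langle f\rangle_n=\sum_mc_m\langle f(u,\dots,u,\cdot)\rangle'_{n-m},\qquad
c_m=\frac{\tau^{m/2}}{m!}\sum_{w\in S_m}\frac1{\det(\tau w-1)},
\]
where the prime excludes nodes with a coordinate congruent to $u$ or $-u$. By the
expansion of elementary symmetric functions in power sums,
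\[
c_m=\tau^{m/2}e_m(\tau^{-1},\tau^{-2},\dots)
=\frac{\tau^{m/2}}{\prod_{j=1}^m(\tau^j-1)}.
\]
Thus $(\tau^m-1)c_m=\tau^{1/2}c_{m-1}$, which is the first claim. In the second,
only $w=1$ contributes, and it does so through $2^nn!$ classes.
\end{proof}

Sums of product type are determined by the contributions of single cycles. Suppose
$\prod_ig(z_i)$ is periodic for all $n$, and let $Z_k^+$ and $Z_k^-$ be its sums
over the classes of $w$-nodes, for $w$ a $k$-cycle whose signs have product $+1$
and $-1$ respectively. For these $w$, $\det(\tau w-1)$ equals
$(-1)^{k-1}(\tau^k-1)$ and $(-1)^k(\tau^k+1)$. The cycle index of $\cW_n$ then gives
\begin{equation}\label{eq:gen}
\sum_{n\ge0}\Bigl\langle\prod_ig(z_i)\Bigr\rangle_nT^n
=\exp\sum_{k\ge1}\frac{(-1)^{k-1}p_kT^k}k,\qquad
p_k=\frac{\tau^{k/2}}2\Bigl(\frac{Z_k^+}{\tau^k-1}-\frac{Z_k^-}{\tau^k+1}\Bigr).
\end{equation}
For $g=1$, Lemma \ref{lem:nodes} shows that
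$Z_k^\pm=(\tau^k\mp1)(\bar\tau^k\mp1)(1\mp|\tau|^{-2k})$, with corresponding signs.
In that case, therefore,
\begin{equation}\label{eq:one}
p_k=-\tau^{k/2}-\tau^{-k/2},\qquad
\sum_{n\ge0}\langle1\rangle_nT^n=\frac1{(1+\tau^{1/2}T)(1+\tau^{-1/2}T)}.
\end{equation}

\section{The $BC_n\leftrightarrow BC_m$ transformation}

Fix $D\ge0$ and $M=2D+4$. For an unsigned node $\bt=(t_0,\dots,t_{M-1})$ with sum
zero, define the Type I sum
\[
S_n(\bt)=\Bigl\langle\prod_{1\le i\le n}\prod_{0\le r<M}\gamma(t_r\pm z_i)\Bigr\rangle_n .
\]
Call $\bt$ {\em symmetric} if the multiset of the $t_r$ modulo $L$ is invariant
under negation.

\begin{thm}\label{thm:I}
If $\bt$ is not symmetric, then $S_n(\bt)=0$ for $n>D$, and
\begin{equation}\label{eq:I}
S_D(\bt)=\prod_{0\le r<s<M}\gamma(t_r+t_s).
\end{equation}
If $t_r+t_s\notin L$ for all $r\le s$, then whenever $m+n=D$,
\begin{equation}\label{eq:transf}
S_n(\bt)=\prod_{0\le r<s<M}\gamma(t_r+t_s)\ S_m(-\bt).
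\end{equation}
\end{thm}

\begin{rem}
These are the finite forms of Corollary 3.2 and Theorem 3.1 of \cite{Rains}. For
a small example, let $\tau^3+\tau^2+2\tau=1$ and $x=1/(\tau-1)$, and take
$\bt=(x,x,x,-3x)$. With $g(z)=\gamma(x\pm z)^3\gamma(-3x\pm z)$, the equation
$S_1(\bt)=0$ reads
\[
g(0)+(\tau+1)g\bigl(1/(\tau-1)\bigr)-(\tau-1)g\bigl(1/(\tau+1)\bigr)=0.
\]
The three terms, with their signs, are approximately $-2.19-14.19i$,
$-0.48+9.71i$ and $2.67+4.48i$.
\end{rem}

We will realize $\sum_nS_n(\bt)T^n$ as a characteristic polynomial. The operator
involved makes sense for complex parameters, and maps a space attached to $\bt$ to
the space attached to $\tau\bt$. We can therefore study its determinant at generic
parameters, although it has a trace only at nodes. For the rest of this section,
$\bt$ is any point of $\C^M$ with sum zero.

Let $E=\C/\Lambda$, and let $\cL$ be the line bundle on $E$ whose sections satisfy
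\[
u(z+1)=u(z),\qquad u(z+\tau)=e(-Mz-M\tau/2)u(z).
\]
The space $V$ of odd holomorphic sections has dimension $D+1$; its elements are
the products of $[2z]$ with even theta functions of order $2D$. The functions
\[
A(z)=\prod_r[t_r+z],\qquad B(z)=\prod_r[\tau t_r+z]
\]
are sections of $\cL$, and so $A_-(z)=A(z)-A(-z)$ and $B_-(z)=B(z)-B(-z)$ lie in
$V$. Define a difference operator from functions on $E$ to sections of $\cL$ by
\[
(\delta_\bt\phi)(z)=A(z)\phi(z+\sigma)-A(-z)\phi(z).
\]
Let $\cC_\bt$ be the complex of smooth forms
\[
C^\infty(E)\longrightarrow\mathcal A^{0,1}(E)\oplus C^\infty(\cL)
\longrightarrow\mathcal A^{0,1}(\cL),\qquad
\phi\mapsto(\db\phi,\delta_\bt\phi),\quad(\alpha,u)\mapsto\delta_\bt\alpha-\db u.
\]
It has an involution $\iota$, given by $\phi(z)\mapsto\phi(\sigma-z)$ and
$u(z)\mapsto-u(-z)$. Now $H^1(E,\cL)=0$, and $\iota$ acts by $-1$ on
$H^1(E,\mathcal O)$. The $\iota$-invariant cohomology of $\cC_\bt$ is therefore that
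of the subcomplex
\begin{equation}\label{eq:small}
\C\longrightarrow V,\qquad 1\mapsto A_-.
\end{equation}

The weight function is
\begin{equation}\label{eq:Omega}
\Omega_\bt(z)=\prod_r\frac{G(t_r\pm z)}{[\tau(t_r\pm z)]}
=\kappa^{2M}e\Bigl(\frac\tau2\sum_rt_r^2+\frac{M\tau z^2}2\Bigr)\prod_r\Gamma(t_r\pm z).
\end{equation}
It is even, and $\Omega_\bt(z)v(\tau z)$ has period $1$ for any section $v$. From
\eqref{eq:theta} and \eqref{eq:Gamma} we get
\begin{equation}\label{eq:W}
W_\bt(z):=\Omega_\bt(z)A(-z)B(\tau z)=\prod_r\Gamma(\tau+t_r+z)\Gamma(\sigma+t_r-z),
\end{equation}
and
\begin{equation}\label{eq:shifts}
\frac{W_\bt(z+\sigma)}{W_\bt(z)}=\frac{A(z)}{A(-z)},\qquad
\frac{W_\bt(z-\tau)}{W_\bt(z)}=\frac{B(-\tau z)}{B(\tau z)},\qquad
W_\bt W_{-\bt}=1.
\end{equation}

For a compactly supported function or $(0,1)$-form $\psi$ on $\C/\Z$, put
\[
(J\psi)(Y)=\sum_{j\in\Z}(\Omega_\bt\psi)(Y/\tau+j\sigma),\qquad
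(\nabla_c\psi)(z)=\psi(z-c)-\psi(z),
\]
forms being pulled back. Then $B(Y)(J\psi)(Y)$ is the sum of
$\Omega_\bt(z)B(\tau z)\psi(z)$ over the $z\in\C/\Z$ with $\tau z\equiv Y$ modulo
$\Lambda$, so it is defined on $E$. For a function $\phi$ on $E$ and a section $u$
of $\cL$, we have, away from poles,
\begin{align}
J(\psi\,\delta_\bt\phi)&=J(A(-z)\phi\,\nabla_\sigma\psi),\label{eq:J1}\\
\delta_{\tau\bt}\bigl(B\,J(u\psi)\bigr)&=B(Y)B(-Y)\,J(u\nabla_\tau\psi).\label{eq:J2}
\end{align}
The first follows from the first relation in \eqref{eq:shifts} by shifting $j$. The
second follows from the second relation, since by \eqref{eq:cubic} the shift
$Y\mapsto Y+\sigma$ corresponds to $z\mapsto z-\tau$.

Call $\bt$ {\em regular} if $t_r+t_s\notin-\tau-\cP$ for all $r\le s$. This says
that the discrete subsets
\[
U_+=\bigcup_r(t_r+\cP),\qquad U_-=-\tau-U_+
\]
of $\C/\Z$ are disjoint. A {\em cutoff} is a smooth function on $\C/\Z$ which is $1$
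near $U_+$ and for $\im z\gg0$, and $0$ near $U_-$ and for $\im z\ll0$. For regular
$\bt$, choose a cutoff $\chi$ with $\chi(z)+\chi(-\tau-z)=1$, and define
\begin{align*}
R_0\phi&=B(Y)\,J(A(-z)\phi\,\nabla_\sigma\chi),\\
R_1u&=B(Y)B(-Y)\,J(u\nabla_\tau\chi),\\
Qu&=B(Y)\,J(u\,\db\chi).
\end{align*}

\begin{lem}\label{lem:chain}
These operators have smooth coefficients, commute with $\iota$, and satisfy
\begin{equation}\label{eq:chain}
[\db,R_0]=Q\delta_\bt,\qquad[\db,R_1]=\delta_{\tau\bt}Q,\qquad
\delta_{\tau\bt}R_0=R_1\delta_\bt.
\end{equation}
They thus define a map of complexes $\Phi:\cC_\bt\to\cC_{\tau\bt}$, equal to $R_0$ in
degree $0$, to $(\alpha,u)\mapsto(R_0\alpha+Qu,R_1u)$ in degree $1$, and to $R_1$ in
degree $2$.
\end{lem}

\begin{proof}
The meromorphic weights in $R_0$, $R_1$ and $Q$ have their poles in the union of
$U_-$ with $U_++\sigma$, $U_++\tau$ and $U_+$ respectively. In each case the factor
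involving $\chi$ vanishes near these points. The relations \eqref{eq:chain} follow
from \eqref{eq:J1} and \eqref{eq:J2}, with $\psi$ equal to $\db\chi$,
$\nabla_\sigma\chi$ or $\nabla_\tau\chi$. Commutation with $\iota$ follows from the
substitutions $z\mapsto\sigma-\tau-z$ in $R_0$, $z\mapsto-z$ in $R_1$ and
$z\mapsto-\tau-z$ in $Q$, using \eqref{eq:W}, \eqref{eq:shifts} and the symmetry of
$\chi$.
\end{proof}

We can describe the induced map on \eqref{eq:small} explicitly. If $u\in V$, then
$Qu$ is $\iota$-invariant, so $Qu=\db\xi$ for a unique $\xi$ of mean zero. Put
\[
F_\bt u=R_1u-\delta_{\tau\bt}\xi\in V,
\]
and let $f_\bt$ be the mean of $R_01$. By \eqref{eq:chain},
\begin{equation}\label{eq:FA}
F_\bt A_-=f_\bt B_-,
\end{equation}
and $(f_\bt,F_\bt)$ induces the same map as $\Phi$ on invariant cohomology. A single
cutoff serves for all parameters near a given regular point, and with this choice
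$f_\bt$ and $F_\bt$ are continuous in $\bt$.

\section{The trace formula}

Let $\bt$ be an unsigned node with sum zero. Then $B=A$, so that
$\cC_{\tau\bt}=\cC_\bt$. Call $\bt$ {\em reduced} if $\epsilon(t_r+t_s)=0$ for all
$r\le s$. In that case $\epsilon(\tau(t_r+t_s))=0$ as well. Hence $\bt$ is regular,
and $\gamma(t_r+t_s)=G(t_r+t_s)$.

\begin{thm}\label{thm:trace}
If $\bt$ is reduced, then
\[
\sum_{n\ge0}S_n(\bt)T^n=\frac{\det(1-\tau^{-1/2}TF_\bt\mid V)}{1-\tau^{-1/2}Tf_\bt}.
\]
\end{thm}

\begin{proof}
Let $g(z)=\prod_r\gamma(t_r\pm z)$, and write $\delta$ for $\delta_\bt$. Fix $k\ge1$
and a sign $\eta$. Put $\Psi=\Phi^k$ if $\eta=1$, and $\Psi=\iota\Phi^k$ if
$\eta=-1$. We will show that the Lefschetz number of $\Psi$ is
\begin{equation}\label{eq:Lef}
-\frac{\eta(-1)^kZ_k^\eta}{1-\eta\tau^{-k}}.
\end{equation}
The average over the two signs is $f_\bt^k-\tr F_\bt^k$. It then follows that
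$p_k=(-\tau^{-1/2})^k(\tr F_\bt^k-f_\bt^k)$, and \eqref{eq:gen} gives the theorem.

Let $\Psi_0$ and $\Psi_1$ be the components of $\Psi$ on functions and on sections.
Each value of $\Psi_iu$ involves only finitely many values of $u$. These operators
therefore act on finitely supported functions and sections, and still satisfy
$\delta\Psi_0=\Psi_1\delta$. Theorem \ref{thm:Lef} applies with slope
$\eta\tau^{-k}$, and reduces \eqref{eq:Lef} to the statement that
$\fix\Psi_0-\fix\Psi_1=-\eta(-1)^kZ_k^\eta$, where $\fix$ denotes the sum of the
diagonal entries of this action.

The operators $\Psi_i$ carry supports in a coset $z_1+L$ to supports in
$\eta\tau^kz_1+L$. By Lemma \ref{lem:nodes}, the cosets carried to themselves
correspond to the classes of nodes $(z_1,\dots,z_k)$ with $\tau z_i-z_{i+1}\in\Z$ and
$z_{k+1}=\eta z_1$. It is enough to show that each such coset contributes
$-\eta\prod_i(-g(z_i))$.

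We first choose the node in its class so that
\begin{equation}\label{eq:good}
\epsilon(t_r+z_i)=\epsilon(t_r-z_i)=0\qquad\text{for all }r,i.
\end{equation}
Adding $\lambda(w)\nu$ imposes the conditions $\nu_i\ge\ell(t_r+z_i)$ and
$\nu_i\le-\ell(t_s-z_i)$, for those $r,s$ for which these numbers are defined. The
conditions are compatible, because $\ell(t_r+t_s)\le0$. By the node equations,
\eqref{eq:good} remains true when the arguments are multiplied by $\tau$. In
particular $g(z_i)=\prod_rG(t_r\pm z_i)$.

For $x\in\C$, let $1_x$ and $u_x$ be the function and the section supported at the
image of $x$ in $E$, with value $1$ at $x$. Then
\[
\delta1_x=A(x-\sigma)u_{x-\sigma}-A(-x)u_x.
\]
Take $x=z_i+j\sigma$. By \eqref{eq:good}, $A(-x)\ne0$ for $j\ge1$, and
$A(x-\sigma)\ne0$ for $j\le0$. Consider the map given by $\delta$ from the span of
the $1_x$ with $-H<j\le H$ to the span of the $u_x$ with $|j|\le H$. For every $H\ge0$
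this map is injective, and its cokernel has basis $u_{z_i}$. Moreover, for $i=1$ and
$H$ large, both spaces are stable under $\Psi$. Indeed, the coefficients of $R_0$ and
$R_1$ are supported in a horizontal strip, and $\im\sigma/\im\tau=|\tau|^{-2}$. Thus
$z_i+j\sigma+m\tau$ contributes only if $m=-|\tau|^{-2}j+O(1)$, and its image in $E$ is
$z_{i+1}-m\sigma$. The contribution of the coset is consequently minus the scalar by
which $\Psi_1$ acts on the cokernel.

It remains to compute this scalar. By \eqref{eq:J2}, replacing $\chi$ by any other
cutoff $\chi_0$, symmetric or not, changes $R_1u_{z_i}$ by the image under $\delta$ of a
finitely supported function. Since $\epsilon(\tau(t_r+z_i))=\epsilon(\tau(t_r-z_i))=0$,
the points $z_i+m\tau$ avoid $U_-$ for $m\ge0$ and avoid $U_+$ for $m<0$. We may
therefore take $\chi_0$ equal to $1$ near the former and to $0$ near the latter. Then
$\nabla_\tau\chi_0$ vanishes near all these points except $z_i$, where it is $-1$. Hence
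\[
R_1u_{z_i}\equiv-g(z_i)u_{z_{i+1}}
\]
modulo the image of $\delta$. As $\iota u_{-z_1}=-u_{z_1}$, the scalar is
$\eta\prod_i(-g(z_i))$.
\end{proof}

\section{Determinants and duality}

We return to complex $\bt$ with sum zero, and call $\bt$ {\em generic} if none of
$t_r+t_s$ $(r\le s)$ and $t_r-t_s$ $(r<s)$ lies in $L$. There are two natural bilinear
forms on $V$. For generic $\bt$, let
\[
I_\bt(u,v)=\frac1{2\pi i}\int_C\Omega_\bt(z)u(z)v(\tau z)\,dz,
\]
where the cycle $C$ winds once around $\C/\Z$ from left to right, with $U_+$ above it
and $-U_+$ below it. If no $t_r+t_s$ lies in $\Lambda$, let
\[
(u,v)_\bt=\sum_{x\in E:\,A(x)=0}\Res_{z=x}\frac{u(z)v(z)}{A(z)A(-z)}\,dz.
\]
The second form is symmetric and holomorphic in $\bt$. By the residue theorem it has
$A_-$ in its radical, and $(u,v)_{-\bt}=-(u,v)_\bt$.

\begin{lem}\label{lem:periods}
For generic $\bt$ and $u,v\in V$,
\[
(F_\bt u,v)_{\tau\bt}=\tau I_\bt(u,v),\qquad I_{-\bt}(v,F_\bt u)=-(u,v)_\bt.
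\]
Consequently
\begin{equation}\label{eq:dual}
(F_\bt u,F_{-\bt}v)_{\tau\bt}=\tau\,(u,v)_\bt.
\end{equation}
\end{lem}

\begin{proof}
Let $h(z)=\Omega_\bt(z)B(\tau z)u(z)$. With $\xi$ as in the definition of $F_\bt u$, put
\[
K(z)=\xi(\tau z)-\sum_{j\in\Z}h(z+j\sigma)\bigl(\chi(z+j\sigma)-\mathbf 1_{j\ge0}\bigr).
\]
The sum is locally finite. Since $\db\xi=Qu$, the function $K$ is meromorphic on
$\C/\Z$. It has at most simple poles, which lie in $U_-\cup(U_++\sigma)$, the polar set
of $W_\bt$. Using \eqref{eq:shifts}, we find
\begin{equation}\label{eq:K}
K(z+\sigma)-K(z)=-h(z),\qquad
B(\tau z)K(z-\tau)-B(-\tau z)K(z)=-(F_\bt u)(\tau z).
\end{equation}

By the first equation, the integrand of $I_\bt(u,v)$ is $K_1(z)-K_1(z+\sigma)$, where
$K_1(z)=K(z)v(\tau z)/B(\tau z)$. Choose $C$ so that the points $-t_r+j\sigma$ with
$j\ge1$ lie above it. The only poles of $K_1$ between $C$ and $C+\sigma$ are then the
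points $\sigma-t_r$. At these points the second equation of \eqref{eq:K} gives
$K(z)=(F_\bt u)(\tau z)/B(-\tau z)$. The residues thus add up to
$\tau^{-1}(F_\bt u,v)_{\tau\bt}$, which is the first formula.

Next let $\tilde K=K/W_\bt$, whose poles are among those of $W_{-\bt}$. By
\eqref{eq:shifts}, the equations \eqref{eq:K} become
\[
A(z)\tilde K(z+\sigma)-A(-z)\tilde K(z)=-u(z),\qquad
\tilde K(z)-\tilde K(z-\tau)=\Omega_{-\bt}(z)A(z)(F_\bt u)(\tau z).
\]
The integrand of $I_{-\bt}(v,F_\bt u)$ is therefore $K_2(z)-K_2(z-\tau)$, where
$K_2=\tilde Kv/A$. Choose the cycle $C$ for $-\bt$ so that the points $-t_r-j\tau$ with
$j\ge1$ lie below it. The only poles of $K_2$ between $C-\tau$ and $C$ are the points
$-t_r-\tau$, where $\tilde K(z)=u(z)/A(-z)$. This gives the second formula. Combining it
with the first formula for $-\bt$ yields \eqref{eq:dual}.
\end{proof}

To find the determinant we use the Type I integral \cite[Corollary 3.2]{Rains}, in the
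following form. For generic $s_0,\dots,s_{2D+3}$ with sum $\tau+\sigma$,
\begin{equation}\label{eq:Rains}
\int_{C^D}\frac{\prod_{i,r}\Gamma(s_r\pm z_i)}
{\prod_{i<j}\Gamma(\pm z_i\pm z_j)\prod_i\Gamma(\pm2z_i)}\,dz_1\cdots dz_D
\ \propto\ \prod_{r<r'}\Gamma(s_r+s_{r'}),
\end{equation}
where $C$ separates the sets $s_r+\cP$ from their negatives. Here and below, $\propto$
hides a nonzero constant depending only on $D$ and $\tau$.

Fix a volume form on $V$. For $u=(u_1,\dots,u_D)\in V^D$, write
$|u|_\bt=\vol(A_-,u_1,\dots,u_D)$.

\begin{lem}\label{lem:det}
For regular $\bt$,
\begin{equation}\label{eq:det}
|F_\bt u|_{\tau\bt}=(-\tau^{1/2})^D\prod_{r<s}G(t_r+t_s)\ |u|_\bt.
\end{equation}
Moreover, $(\ ,\ )_\bt$ is nondegenerate on $V/\C A_-$ whenever it is defined.
\end{lem}

\begin{proof}
If $D=0$, evaluation at $t_0$ shows that $A_-=[2z]\prod_{r>0}[t_0+t_r]$. The claim then
follows from \eqref{eq:G}. So let $D\ge1$.

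We first show that, for some constant $c_1$,
\begin{equation}\label{eq:gram}
\det\bigl((u_i,v_j)_\bt\bigr)=\frac{c_1|u|_\bt|v|_\bt}{\prod_{r<s}[t_r+t_s]}.
\end{equation}
Since $A_-$ is in the radical, this holds with $c_1$ a function of $\bt$, holomorphic off
the hyperplanes $t_r+t_s\in\Lambda$. At a general point of such a hyperplane we have
$A_-\ne0$. If $r=s$, the form is holomorphic there, because elements of $V$ vanish at
half periods. If $r\ne s$, it has at most a simple pole, with residue a multiple of the
rank one form $u(t_r)v(t_r)$; the determinant then also has at most a simple pole. So
$c_1$ is holomorphic outside codimension two, and hence everywhere. Now add an element of
$\Lambda$ to one parameter and subtract it from another. This multiplies $A$ by a factor
independent of $z$, and multiplies $\prod_{r<s}[t_r+t_s]$ by the $(2D+2)$th power of that
factor. Thus $c_1$ is unchanged. It descends to a compact torus, and is constant.

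Next we claim that, for generic $\bt$,
\begin{equation}\label{eq:detI}
\det\bigl(I_\bt(u_i,v_j)\bigr)\propto
|u|_\bt|v|_{\tau\bt}\prod_{r<s}\frac{G(t_r+t_s)}{[\tau(t_r+t_s)]}.
\end{equation}
By Lemma \ref{lem:periods} and \eqref{eq:FA}, $I_\bt$ descends to
$V/\C A_-\times V/\C B_-$, so one pair of bases suffices. Fix a basis $\phi_i$ of the even
theta functions of order $2D-2$, so that $\det\phi_i(z_j)\propto\prod_{i<j}[z_i\pm z_j]$.
Take
\[
u_i=[2z][t_0\pm z]\phi_i(z),\qquad v_i=[2z][\tau t_0\pm z]\phi_i(z).
\]
The determinant of the values of a basis of $V$ at $z_0,\dots,z_D$ is a constant times its
volume times $\prod_i[2z_i]\prod_{i<j}[z_i\pm z_j]$. Taking $z_0=t_0$ or $\tau t_0$, we get
\[
|u|_\bt\propto\prod_{r>0}[t_0+t_r],\qquad |v|_{\tau\bt}\propto\prod_{r>0}[\tau(t_0+t_r)].
\]
Write the determinant of integrals as a $D$-fold integral of a product of two
determinants, and use
\begin{equation}\label{eq:pair}
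[x][\tau x]\propto\frac{e(-\tau x^2/2)}{\Gamma(\pm x)}
=e(-\tau x^2/2)\frac{\Gamma(\tau+\sigma+x)}{\Gamma(x)}.
\end{equation}
The coefficient of $\tau z_i^2$ in the exponent is $M/2-2-1-(D-1)=0$. What remains is
$e(D\tau\sum t_r^2/2-D\tau t_0^2)$ times the integral \eqref{eq:Rains}, with
$s_0=t_0+\tau+\sigma$ and $s_r=t_r$ for $r>0$. We evaluate it and apply \eqref{eq:pair} to
$x=t_0+t_r$, noting that $\sum_{r>0}(t_0+t_r)^2=2Dt_0^2+\sum_rt_r^2$. The result is
proportional to
\[
|u|_\bt|v|_{\tau\bt}\ e\Bigl(\frac{(D+1)\tau}2\sum_rt_r^2\Bigr)\prod_{r<s}\Gamma(t_r+t_s),
\]
which by \eqref{eq:G} is \eqref{eq:detI}.

Now take determinants in the first formula of Lemma \ref{lem:periods}. We find that
$c_1\ne0$, which proves nondegeneracy, and that \eqref{eq:det} holds with some constant
$c$ in place of $(-\tau^{1/2})^D$. By \eqref{eq:FA} it follows that
\[
\det(F_\bt\mid V)=c\,f_\bt\prod_{r<s}G(t_r+t_s).
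\]
Both identities extend by continuity to all regular $\bt$.

We determine $c$ at the reduced node $\bt=0$. By Lemma \ref{lem:refl}, every class then
contributes $1$ to $Z_k^+$ or $Z_k^-$, except that the zero class contributes $\tau^{Mk}$.
Comparing with \eqref{eq:one}, we have
\[
p_k=-\tau^{k/2}-\tau^{-k/2}+\tau^{k/2}\frac{\tau^{Mk}-1}{\tau^{2k}-1},
\qquad
\sum_nS_n(0)T^n=\frac{\prod_{j=1}^{D+1}(1+\tau^{2j+1/2}T)}{1+\tau^{-1/2}T}.
\]
This fraction is in lowest terms. So Theorem \ref{thm:trace} gives $f_0\ne0$ and
\[
(-\tau^{-1/2})^D\det(F_0\mid V)/f_0=\tau^{(D+2)(2D+3)/2}=\prod_{r<s}G(0).
\]
Hence $c=(-\tau^{1/2})^D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:I}]
Suppose that $\bt$ is not symmetric. We claim that it is congruent to a reduced node with
the same permutation and sum zero. By Lemma \ref{lem:nodes}, we need $\nu\in\Z^M$ with sum
zero such that $\nu_r+\nu_s\ge\ell(t_r+t_s)$ whenever $t_r+t_s\in L$. Start with all
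$\nu_r$ large. Some class $x$ occurs among the $t_r$ more often than $-x$. Lower the
$\nu_r$ with $t_r\equiv x$, and raise those with $t_r\equiv-x$ by the same amount. This
preserves the inequalities and eventually makes the sum negative. Raising any one
coordinate then makes it zero.

By Corollary \ref{cor:per}(iii) we may thus assume that $\bt$ is reduced. Since $\bt$ is
not symmetric, $A_-\ne0$, and Theorem \ref{thm:trace} and \eqref{eq:FA} give
\[
\sum_nS_n(\bt)T^n=\det(1-\tau^{-1/2}TF_\bt\mid V/\C A_-).
\]
This is a polynomial of degree at most $D$. By \eqref{eq:det}, its coefficient of $T^D$ is
the product in \eqref{eq:I}.

If no $t_r+t_s$ lies in $L$, then $\bt$ and $-\bt$ are both reduced and not symmetric, and
\eqref{eq:dual} holds at $\bt$ by continuity. The operators $-\tau^{-1/2}F_\bt$ and
$-\tau^{-1/2}F_{-\bt}$ on $V/\C A_-$ are then contragredient. Their eigenvalues are
reciprocal, and this is \eqref{eq:transf}.
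\end{proof}

\section{The Type II sum}

Let $c$ be a fixed number, and put $t=2c$. For a list $\bs$ of fixed numbers, of even
length, let
\[
\Delta_n(z;\bs)=\gamma(t)^n\prod_{1\le i<j\le n}\gamma(t\pm z_i\pm z_j)
\prod_{1\le i\le n}\prod_r\gamma(s_r\pm z_i).
\]
If $(2n-2)t+\sum_rs_r=0$, this is periodic by Corollary \ref{cor:per}(ii), and we write
$\II_n(\bs)=\langle\Delta_n(z;\bs)\rangle_n$.

\begin{thm}\label{thm:II}
Let $n\ge1$, and let $t_0,\dots,t_5$ be fixed numbers with $(2n-2)t+\sum_rt_r=0$. Suppose
that $jt\notin L$ for $1\le j\le2n$, and that $t_r+t_s+jt\notin L$ for $r\le s$ and
$|j|\le3n$. Then
\[
\II_n(t_0,\dots,t_5)=\prod_{0\le j<n}\gamma((j+1)t)\prod_{0\le r<s\le5}\gamma(jt+t_r+t_s).
\]
\end{thm}

\begin{rem}
This is the finite form of \cite[Theorem 6.1]{Rains}. The hypotheses only exclude certain
congruences modulo $b-a=|\mathrm{Norm}(\tau-1)|$. For instance, if $b-a>54n$ they hold for
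\[
(\tau-1)(c;t_0,\dots,t_5)=(1;4n,4n,4n,4n,4n,4-24n).
\]
Thus every complex cubic field gives instances in every dimension.
\end{rem}

The proof rests on a transformation between eight-parameter sums of adjacent dimensions.
It is obtained from a double sum modelled on the double integral of \cite{vDS}, but has
one extra term.

\begin{prop}\label{prop:step}
Let $n\ge0$, and let $\alpha$, $\beta$ and $\bs=(s_0,\dots,s_5)$ be fixed, with
$\alpha+\beta=\sum_rs_r=-nt$. Suppose that $L$ contains none of
\[
jt\ \ (1\le j\le2n+2),\qquad 2\alpha+jt\ \ (-1\le j\le2n+1),\qquad
s_5+s_r+jt\ \ (0\le r\le5,\ 0\le j\le2n).
\]
Put $x^*=(\alpha,\alpha+t,\dots,\alpha+nt)$. Then
\begin{multline*}
\II_{n+1}(\alpha,\beta,\bs)-\tau^{-(n+1)/2}\Delta_{n+1}(x^*;\alpha,\beta,\bs)\\
=\gamma((n+1)t)\prod_{r<r'}\gamma(s_r+s_{r'})\ \II_n(\alpha-c,\beta-c,s_0+c,\dots,s_5+c).
\end{multline*}
\end{prop}

\begin{proof}
Apply $\langle\ \rangle_{n+1}$ in $x$ and $\langle\ \rangle_n$ in $y$ to
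\[
\prod_{i,j}\gamma(c\pm x_i\pm y_j)\ \prod_{i,r}\gamma(s_r\pm x_i)\
\prod_j\gamma(\alpha-c\pm y_j)\gamma(\beta-c\pm y_j).
\]
Whichever sum is taken first is a Type I sum of dimension $D$, with parameters adding up
to zero. We must determine when these parameters are symmetric.

Consider first the sum over $x$, whose parameters are $c+y_j$, $c-y_j$ and the $s_r$. Let
$m(z)$ be the multiplicity of $z\in\C/L$ among the $2n$ numbers $y_j,-y_j$. Suppose the
parameters are symmetric, and compare the multiplicities of $s_5+jt$ and its negative for
$0\le j\le2n$. No $s_r$ is congruent to the latter, so
\[
m(s_5+jt+c)\ge m(s_5+jt-c),
\]
with strict inequality for $j=0$. Then $m$ is positive at $2n+1$ distinct points, which is
impossible. Thus \eqref{eq:I} always applies, and the double sum equals
\[
\prod_{r<r'}\gamma(s_r+s_{r'})\ \II_n(\alpha-c,\beta-c,s_0+c,\dots,s_5+c).
\]

Now consider the sum over $y$, with parameters $c+x_i$, $c-x_i$, $\alpha-c$ and $\beta-c$.
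The right side of \eqref{eq:I} is in this case
\begin{equation}\label{eq:prod}
\gamma(-(n+1)t)\,\Delta_{n+1}(x;\alpha,\beta).
\end{equation}
At $x=x^*$ the parameters are the numbers $u_i=\alpha-c+it$, $0\le i\le n+1$, and their
negatives, so they are symmetric. Suppose they are symmetric for some node $x$. Then the
multiplicity functions of the lists $x_i,-x_i$ and $x_i^*,-x_i^*$ differ by a function on
$\C/L$ with period $t$ and sum zero. If this difference were nonzero, it would be negative
on a whole coset of $\Z t$, which has more than $2n+2$ elements. That is impossible, so $x$
is congruent to a point of $\cW_{n+1}x^*$.

At $x^*$ we evaluate the sum directly. By Lemma \ref{lem:refl},
$\gamma(\pm u_i\pm u_j)=1$ for $i\ne j$. Applying Lemma \ref{lem:peel} once for each $u_i$,
and then \eqref{eq:one}, we find that the sum is the coefficient of $T^n$ in
\[
\frac{(1+\tau^{1/2}T)^{n+1}}{1+\tau^{-1/2}T},
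\]
namely $\tau^{(n+2)/2}\bigl(1-(1-1/\tau)^{n+1}\bigr)$. The product \eqref{eq:prod}, being
the product of $\gamma$ over all sums of two parameters, equals
$\gamma(0)^{n+2}=\tau^{(n+2)/2}$. The relative correction is therefore $-(1-1/\tau)^{n+1}$.
By the second part of Lemma \ref{lem:peel}, it enters the sum over $x$ with weight
$\tau^{(n+1)/2}(\tau-1)^{-n-1}$. So the double sum is also $\gamma(-(n+1)t)$ times the left
side of the stated identity. Since $t=2c$, Lemma \ref{lem:refl} gives
$\gamma(\pm(n+1)t)=1$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:II}]
Dimension $1$ is the case $D=1$ of \eqref{eq:I}. Suppose that $n\ge1$ and that
$\bt=(t_0,\dots,t_5)$ satisfies the hypotheses in dimension $n+1$. Put
\[
u=t_0+nt,\qquad \bt'=(t_0-c,t_1+c,\dots,t_5+c),\qquad
\Pi=\prod_{1\le r<s\le5}\gamma(t_r+t_s),
\]
and
\[
C=\gamma((n+1)t)\,\Pi\prod_{r=1}^5\gamma(u+t_r),\qquad
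C'=\gamma(nt)\,\Pi\prod_{r=1}^5\gamma(t+u+t_r).
\]
The list $\bt'$ satisfies the hypotheses in dimension $n$, and the claimed values of
$\II_{n+1}(\bt)$ and $\II_n(\bt')$ have ratio $C$. It is thus enough to prove that
$\II_{n+1}(\bt)=C\,\II_n(\bt')$.

We use Proposition \ref{prop:step} twice. The first time we take $\alpha=t_0$, $\beta=-u$
and $\bs=(u,t_1,\dots,t_5)$. The second time we replace $n$ by $n-1$, and take
$\alpha=t_0$, $\beta=t-u$ and $\bs=(t+u,t_1,\dots,t_5)$. With
$z^*=(t_0,t_0+t,\dots,u-t)$, the results are
\begin{align}
\II_{n+1}(\bt,u,-u)-\tau^{-(n-1)/2}\Delta_{n+1}(u,z^*;\bt)
&=C\,\II_n(\bt',u+c,-u-c),\label{eq:A}\\
\II_n(\bt,t+u,t-u)-\tau^{-n/2}\Delta_n(z^*;\bt,t+u,t-u)
&=C'\,\II_{n-1}(\bt',t+u+c,t-u-c).\label{eq:B}
\end{align}
In \eqref{eq:A} we have used the fact that the parameters $u,-u$ contribute a factor
$\tau$ at the point $(u,z^*)$.

Directly from the definition,
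\begin{align*}
\Delta_{n+1}(u,z;\bt)&=\rho\,\Delta_n(z;\bt,t+u,t-u),\\
\Delta_n(u+c,z;\bt')&=\rho'\Delta_{n-1}(z;\bt',t+u+c,t-u-c),
\end{align*}
where
\begin{align*}
\rho&=\gamma(t)\gamma(t_0+u)\gamma(-nt)\prod_{r=1}^5\gamma(t_r+u)\gamma(t_r-u),\\
\rho'&=\gamma(t)\gamma(t_0+u)\gamma(-(n+1)t)\prod_{r=1}^5\gamma(t+t_r+u)\gamma(t_r-u).
\end{align*}
Apply Lemma \ref{lem:peel} to the two sums in \eqref{eq:A}. The left side becomes
$\II_{n+1}(\bt)$ plus $\tau^{1/2}\rho$ times the left side of \eqref{eq:B}. Substituting
\eqref{eq:B}, we obtain
\[
\II_{n+1}(\bt)-C\,\II_n(\bt')
=\tau^{1/2}(C\rho'-C'\rho)\,\II_{n-1}(\bt',t+u+c,t-u-c).
\]
Finally, $\gamma(\pm nt)=\gamma(\pm(n+1)t)=1$ by Lemma \ref{lem:refl}. Hence
$C\rho'=C'\rho$, and the right side vanishes.
\end{proof}

\section{Appendix: A Lefschetz formula}

The map $\Phi$ has nonholomorphic coefficients, and the differential of $\cC_\bt$ involves
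a translation, so the theorem of Atiyah and Bott \cite{AB} does not apply as stated. The
usual proof by Green's kernels (see \cite{Tol}) does adapt, as follows.

A {\em transfer operator of slope $\mu$} between line bundles on $E$ is a finite sum of
operators
\[
u(X)\mapsto c(X)\,u(\psi(X)),
\]
where $\psi$ is an affine map with derivative $\mu$, defined on a coordinate disc, and $c$
is a smooth coefficient with compact support in that disc. Such an operator $R$ also acts on
$(0,1)$-forms, by pullback. If $R$ maps a bundle to itself and $\mu\ne1$, let $\fix R$ be the
sum of $c(x)$ over all terms and all fixed points $x$ of $\psi$. This is also the sum of the
diagonal entries of $R$ acting on finitely supported sections.

Write $\delta=\delta_\bt$. We consider triples $(R_0,R_1,Q)$ of transfer operators with a
common slope which satisfy
\[
[\db,R_0]=Q\delta,\qquad[\db,R_1]=\delta Q,\qquad\delta R_0=R_1\delta.
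\]
Each defines an endomorphism of $\cC_\bt$, as in Lemma \ref{lem:chain}. These endomorphisms
are closed under composition, and slopes multiply. The involution $\iota$ is one of them,
with slope $-1$ and $Q=0$. At a regular node so is $\Phi$, with slope $1/\tau$.

\begin{thm}\label{thm:Lef}
If such an endomorphism $\Psi$ has slope $\mu\ne1$, then
\[
\sum_i(-1)^i\tr(\Psi\mid H^i(\cC_\bt))=\frac{\fix R_0-\fix R_1}{1-\mu}.
\]
\end{thm}

\begin{proof}
For a Hermitian holomorphic line bundle on $E$, let $\Pi^0$ and $\Pi^1$ be the harmonic
projections in degrees $0$ and $1$. Let $P$ be the Green's operator of $\db$, so that
\[
P\db=1-\Pi^0,\qquad\db P=1-\Pi^1,\qquad\Pi^0P=0,\qquad P\Pi^1=0.
\]
Its kernel $p(X,Y)$ is smooth off the diagonal. Near the diagonal it differs from
$1/\pi(X-Y)$ by a smooth function, since the difference has smooth $\db$ in both variables.
Write $\Tr$ for the integral of a kernel over the diagonal. For the composite of $P$ with
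transfer operators of total slope $\mu$, this integral converges absolutely, because the
integrand has only finitely many singularities, each bounded by a simple pole.

Let $R$ be a transfer operator of slope $\mu$, and take one of its terms. The distributional
derivative of $c(X)p(\psi(X),X)$ with respect to $\bar X$ has integral zero. Differentiating
$c$ gives the contribution of this term to $\Tr([\db,R]P)$. Differentiating $p$ away from its
pole gives the contributions to $-\tr R\Pi^1$ and $\tr R\Pi^0$. Each fixed point $x$ gives a
point mass $c(x)/(\mu-1)$. Hence
\begin{equation}\label{eq:AB}
\frac{\fix R}{1-\mu}=\tr R\Pi^0-\tr R\Pi^1+\Tr([\db,R]P).
\end{equation}

Use subscripts $0$ and $1$ for the trivial bundle and for $\cL$, so that $\Pi_1^1=0$. A
translation of the variable shows that $\Tr(\delta QP_1)=\Tr(QP_1\delta)$. Also, since
$\delta$ commutes with $\db$,
\[
\delta P_0-P_1\delta=\Pi_1^0\delta P_0-P_1\delta\Pi_0^1,
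\]
and both terms on the right have finite rank. Subtracting \eqref{eq:AB} for $R_1$ from
\eqref{eq:AB} for $R_0$, we obtain
\begin{equation}\label{eq:three}
\frac{\fix R_0-\fix R_1}{1-\mu}
=\tr\Pi_0^0R_0-\tr\Pi_0^1(R_0+QP_1\delta)-\tr\Pi_1^0(R_1-\delta P_0Q).
\end{equation}

Now consider the finite-dimensional complex
$\C\to H^1(E,\mathcal O)\oplus H^0(E,\cL)$, $1\mapsto(0,\delta1)$, with $H^1$ represented by
harmonic forms. It maps to $\cC_\bt$ by the inclusion in degree $0$ and by
$(\alpha,u)\mapsto(\alpha,u+P_1\delta\alpha)$ in degree $1$. By the Dolbeault theorem for each
of the two bundles, this map is an isomorphism on cohomology. It has a left inverse, also a
map of complexes, given by $\Pi_0^0$ in degree $0$ and by
\[
(\alpha,u)\mapsto\bigl(\Pi_0^1\alpha,\ \Pi_1^0(u-\delta P_0\alpha)\bigr)
\]
in degree $1$. Composing $\Psi$ with these two maps gives an endomorphism of the
finite-dimensional complex with the same Lefschetz number. Its three diagonal blocks are the
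operators on the right of \eqref{eq:three}, and the theorem follows.
\end{proof}

\end{document}
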